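# A short proof of the Fels–Kaup conjugacy theorem

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: 32V30, 13H10, 17B20.*

ABSTRACT: Fels and Kaup reduced the classification of tube realizations of hyperquadrics to a conjugacy theorem for maximal abelian nilpotent subalgebras of $\mathfrak{su}(p,q)$ and $\mathfrak{sl}(m,\mathbb C)$. We prove this theorem, in both cases at once, using one operator of rank two and one square root. In even dimension the groups in the original statement must be slightly enlarged. We show this by examples and determine exactly when the smaller groups suffice.

## 1. Introduction

A tube in $\mathbb C^n$ is invariant under all real translations. A local tube realization of the hyperquadric $S_{p,q}\subset\mathbb P(\mathbb C^{p+q})$ therefore determines an abelian subalgebra of $\mathfrak{su}(p,q)$. Fels and Kaup [5], [6] classify the realizations through these subalgebras. The building blocks are maximal abelian ad-nilpotent subalgebras $\mathfrak n$ of the Lie algebra $\mathfrak g$ of
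$$G=\mathrm{SU}(p,q),\quad m:=p+q,\qquad\text{or}\qquad G=\mathrm{SL}(m,\mathbb C),$$
which lie in the $(-1)$-eigenspace $\mathfrak g^{-\tau}$ of an involution $\tau$. The space of matrices $\mathcal N:=i\mathfrak n$ is then an associative algebra over $\mathbb F=\mathbb R$, resp. $\mathbb F=\mathbb C$, called the *associated algebra*. The main theorem of [6] says that $\mathcal N$ determines $\mathfrak n$ up to conjugation. Our aim is a short and elementary proof.

The conjugating groups need some care. Let $\widehat G$ be the normalizer of $G$ in $\mathrm{SL}(m,\mathbb C)$. It equals $G$ unless $G=\mathrm{SU}(p,p)$, which has index two in it. Put $\Gamma:=\mathrm{Ad}(\widehat G)$, and let $\Gamma^\tau$ be the subgroup of elements commuting with $\tau$. In the real case $\Gamma$ is the group that governs the equivalence of tube realizations, see Section 3 of [6].

**1.1 Theorem.** *Let $\tau$ be an involutive automorphism of $G$ with $G^\tau\cong\mathrm{SO}(p,q)$, resp. $G^\tau\cong\mathrm{SO}(m,\mathbb C)$. Let $\mathfrak n_1,\mathfrak n_2\subset\mathfrak g^{-\tau}$ be maximal among the abelian ad-nilpotent subalgebras of $\mathfrak g$. Then the following are equivalent:*

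(i) *$\mathfrak n_1$ and $\mathfrak n_2$ are conjugate under $\Gamma$.*

(ii) *$\mathfrak n_1$ and $\mathfrak n_2$ are conjugate under $\Gamma^\tau$.*

(iii) *$\mathcal N_1$ and $\mathcal N_2$ are isomorphic $\mathbb F$-algebras.*

*Unless $G=\mathrm{SU}(p,p)$, one may replace $\Gamma$ by $G$, and $\Gamma^\tau$ by $\mathrm O(p,q)$, resp. $\mathrm O(m,\mathbb C)$. If $m$ is odd, one may also replace $\Gamma^\tau$ by $G^\tau$.*

In the Introduction of [6] the theorem is stated with $G$ and $G^\tau$ for all $m$. **In that literal form it is false.** The implication (i) ⇒ (ii) then fails for every $\mathrm{SL}(2d,\mathbb C)$, for every $\mathrm{SU}(d,d)$ and for $\mathrm{SU}(7,5)$, while (iii) ⇒ (i) fails for $\mathrm{SU}(3,3)$. No valid case is lost by the correction. For odd $m$ the literal statement is part of Theorem 1.1, and for even $m$ Corollary 5.2 decides for every pair $\mathfrak n_1,\mathfrak n_2$ whether it holds.

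Section 2 compares the argument with earlier work, and Section 3 fixes the notation. Section 4 contains the whole proof of Theorem 1.1. Section 5 treats the groups $G$ and $G^\tau$, and Section 6 gives the counterexamples. In the Appendix we apply the same argument to subalgebras that need not be nilpotent.

## 2. Preliminaries

The tube realizations of $S_{p,q}$ for small $q$ were first found by solving differential equations, see [3] and the monograph [10]. The only treatment of the conjugacy theorem known to us is that of [6], in Sections 5 and 6 and the Appendix, where several steps are stated without proof.

That treatment first shows that maximality in $\mathfrak g$ is equivalent to maximality among commutative nilpotent associative matrix algebras. Such algebras are put into a $3\times3$ block form, from which the annihilator is read off. The blocks are then adapted to the bilinear form. Finally, quadratic equations are solved to match the blocks with a prescribed complement of the annihilator. Our proof needs no transfer of maximality, no block form and no adapted decomposition, and it does not separate the real from the complex case.

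The ideas we do use have the following sources.

- The identification of $\mathcal N$ with a regular representation is due to Fels and Kaup [6].
- An operator that vanishes on the joint range of $\mathcal N$ and takes values in its joint kernel commutes with $\mathcal N$. This observation belongs to the theory of Kravchuk's normal form, see [12] and, for $\mathfrak{su}(p,q)$, [11]. It also underlies the computation of the annihilator in [6]. We apply it to a single skew operator, directly in $\mathfrak g$.
- The passage from commuting operators with a cyclic vector to a regular representation is standard, compare [9] and Section 2 of [2].
- Two non-degenerate linear forms on a commutative algebra differ by a unit. In the present context this is used in Proposition 2.2 of [4], where half the logarithm of the unit is taken, and in [7].
- Correcting a similarity by a square root is the classical proof that similar complex symmetric matrices are orthogonally similar, see Chapter XI of [8].

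## 3. The algebraic setup

Let $V:=\mathbb F^m\subset E:=\mathbb C^m$. Let $b$ be a non-degenerate symmetric bilinear form on $V$, of type $(p,q)$ if $\mathbb F=\mathbb R$. We extend $b$ complex bilinearly to $E$ and write $x'$ for the $b$-adjoint of $x\in\mathrm{End}(E)$. In the real case $h(z,w):=b(z,\bar w)$ is the hermitian form defining $G$, so that
$$G=\{g\in\mathrm{SL}(E):\bar g'g=1\},\qquad \widehat G=\{g\in\mathrm{SL}(E):\bar g'g=\pm1\}.$$

As in [6] we take $\tau(g)=(g')^{-1}$. By the classification of involutions of the classical groups [1], every $\tau$ as in Theorem 1.1 has this form in suitable linear coordinates. For both fields we then have
$$G^\tau=\mathrm{SO}(V,b),\qquad \mathfrak g^\tau=\mathfrak{so}(V,b),\qquad \mathfrak g^{-\tau}=\{ix: x\in\mathrm{End}(V),\ x'=x,\ \mathrm{tr}\,x=0\}.$$

**3.1 The group $H$.** Let $H$ be the group of all $k\in\mathrm{GL}(V)$ for which $k'k$ is a scalar $\varepsilon=\varepsilon(k)$, where $\varepsilon=\pm1$ if $\mathbb F=\mathbb R$ and $\varepsilon=1$ if $\mathbb F=\mathbb C$. The value $-1$ occurs only for $p=q$. In all other cases $H=\mathrm O(V,b)$.

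Every $k\in H$ has determinant $\pm1$. Hence some multiple $\zeta k$ with $|\zeta|=1$ lies in $\widehat G$, and even in $G$ if $\varepsilon(k)=1$. Since $\mathrm{Ad}(k)$ commutes with $x\mapsto x'$, we have $\mathrm{Ad}(H)\subset\Gamma^\tau$.

**3.2 Qualifying MANSAs.** Following [6], we call a subalgebra $\mathfrak n$ as in Theorem 1.1 a *qualifying MANSA*. An element of $\mathfrak g$ is ad-nilpotent if and only if it is a nilpotent matrix, and a sum of commuting nilpotent matrices is nilpotent. So maximality gives:

$$\text{Every nilpotent } y\in\mathfrak g \text{ that commutes with } \mathfrak n \text{ lies in } \mathfrak n. \tag{M}$$

In particular $i\mathfrak n=\mathfrak n$ if $\mathbb F=\mathbb C$. A product of commuting selfadjoint nilpotent operators is again selfadjoint and nilpotent. By (M), therefore, $\mathcal N=i\mathfrak n$ is a commutative $\mathbb F$-subalgebra of $\mathrm{End}(V)$. It is nilpotent, being spanned by finitely many commuting nilpotent operators. We put $A:=\mathbb F1\oplus\mathcal N$.

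If $m=1$ or $pq=0$, then $\mathfrak n=0$ and there is nothing to prove. We exclude these cases. Then $\mathfrak g$ has non-zero nilpotent elements, and $\mathcal N\ne0$ by (M).

## 4. MANSAs in $\mathfrak g^{-\tau}$

**4.1 Lemma.** *For every qualifying MANSA there is a vector $e\in V$ such that $A\to V$, $a\mapsto ae$, is bijective.*

*Proof.* Since $\mathcal N$ consists of selfadjoint operators,
$$K:=\{v\in V:\mathcal Nv=0\}=(\mathcal NV)^\perp .$$
Choose $u\neq0$ in the last non-zero term of the chain $\mathcal NV\supset\mathcal N^2V\supset\cdots$. Then $u\in K\cap\mathcal NV$. For $v\in K$ define $y\in\mathfrak{so}(V,b)=\mathfrak g^\tau$ by
$$y(w):=b(w,v)\,u-b(w,u)\,v .$$
This operator vanishes on $\mathcal NV$ and takes values in $K$, so $y\mathcal N=\mathcal Ny=0$. It is nilpotent, because $yV\subset K$, $\,yK\subset\mathbb Fu$ and $yu=0$. By (M) it lies in $\mathfrak n\cap\mathfrak g^\tau=0$, and hence $v\in\mathbb Fu$.

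Thus $K$ is a line and $\mathcal NV$ is a hyperplane. For any $e\notin\mathcal NV$ we get
$$V=Ae+\mathcal NV=Ae+\mathcal N^2V=\dots=Ae .$$
Finally, $ae=0$ implies $aV=Aae=0$, that is, $a=0$. ∎

**4.2 Lemma.** *Let $\mathfrak n_1,\mathfrak n_2$ be qualifying MANSAs. Every algebra isomorphism $\varphi:\mathcal N_1\to\mathcal N_2$ has the form $\varphi(a)=kak^{-1}$ with $k\in H$.*

*Proof.* Extend $\varphi$ to $A_1\to A_2$ by $\varphi(1)=1$. Choose $e_1,e_2$ by Lemma 4.1 and put $\omega_j(a):=b(ae_j,e_j)$ for $a\in A_j$. The bilinear forms $\omega_j(ac)=b(ae_j,ce_j)$ are non-degenerate. Non-degeneracy of the first gives $t\in A_1$ with $\omega_2(\varphi(a))=\omega_1(ta)$ for all $a$. Non-degeneracy of the second shows that $t$ is invertible.

Write $t=\varepsilon\lambda^2(1+x)$ with $\lambda\in\mathbb F^*$, $x\in\mathcal N_1$ and $\varepsilon$ as in 3.1. The terminating binomial series defines a unit $s:=\lambda(1+x)^{1/2}\in A_1$, and
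$$\omega_2(\varphi(a))=\varepsilon\,\omega_1(s^2a)\qquad\text{for all }a\in A_1. \tag{4.3}$$
Define $k\in\mathrm{GL}(V)$ by
$$k(sae_1):=\varphi(a)e_2 . \tag{4.4}$$
Then $ka=\varphi(a)k$ for all $a\in A_1$. Moreover $k'k=\varepsilon$, since
$$b\big(\varphi(a)e_2,\varphi(c)e_2\big)=\omega_2(\varphi(ac))=\varepsilon\,b(sae_1,sce_1).\qquad ∎$$

*Proof of Theorem 1.1.* The implication (ii) ⇒ (i) is trivial, and (i) ⇒ (iii) holds because conjugation by a matrix preserves products. If (iii) holds, Lemma 4.2 gives $k\in H$ with $k\mathfrak n_1k^{-1}=\mathfrak n_2$, and $\mathrm{Ad}(k)\in\Gamma^\tau$ proves (ii).

Unless $G=\mathrm{SU}(p,p)$, we have $\widehat G=G$ and $H=\mathrm O(V,b)$. If $m$ is odd, one of $\pm k$ lies in $\mathrm{SO}(V,b)=G^\tau$. ∎

## 5. Conjugacy under $G$ and $G^\tau$

Lemma 4.1 has two further consequences. First, $a\mapsto ae$ maps the annihilator of $\mathcal N$ onto $K$, so the annihilator is a line. Every $\varphi\in\mathrm{Aut}(\mathcal N)$ acts on it by a scalar, which we denote by $\chi(\varphi)$. Second, an endomorphism of $E$ commuting with $A$ is determined by its value at $e$, and therefore lies in the complex span of $A$.

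**5.1 Proposition.** *Let $\varphi$ and $k$ be as in Lemma 4.2.*

(i) *The only elements of $H$ inducing $\varphi$ are $\pm k$.*

(ii) *$\varphi$ is induced by an element of $G$ if and only if $\varepsilon(k)=1$.*

*Proof.* If $g\in\mathrm{GL}(E)$ induces $\varphi$, then $k^{-1}g$ commutes with $A_1$. Hence $g=\mu k(1+x)$ with $\mu\in\mathbb C^*$ and $x$ in the complex span of $\mathcal N_1$.

If $g\in H$, then $\mu\in\mathbb F$ and $\varepsilon(g)=\varepsilon(k)\mu^2(1+x)^2$. This forces $\mu^2=1$ and $x(2+x)=0$, so $x=0$. This proves (i).

If $g\in\mathrm{SU}(p,q)$, then $1=\bar g'g=\varepsilon(k)|\mu|^2(1+\bar x)(1+x)$, so $\varepsilon(k)=1$. In the complex case $\varepsilon(k)=1$ by definition. The converse in (ii) was noted in 3.1. ∎

By Lemma 4.2, the qualifying MANSAs with algebra isomorphic to $\mathcal N$ are exactly the $l\mathfrak nl^{-1}$ with $l\in H$. The following criterion therefore covers all pairs with isomorphic algebras.

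**5.2 Corollary.** *Let $m$ be even, $\mathfrak n$ a qualifying MANSA and $l\in H$. Then $\mathfrak n$ and $l\mathfrak nl^{-1}$ are conjugate under $G^\tau$ if and only if some $\varphi\in\mathrm{Aut}(\mathcal N)$ satisfies both of the following conditions:*

(a) *$\varepsilon(l)\chi(\varphi)>0$ (no condition if $\mathbb F=\mathbb C$),*

(b) *$\det\varphi=\big(\varepsilon(l)\chi(\varphi)\big)^{m/2}\det l$.*

*They are conjugate under $G$ if and only if some $\varphi$ satisfies* (a).

*Proof.* For $\varphi\in\mathrm{Aut}(\mathcal N)$ construct $k$ as in Lemma 4.2, with $e_1=e_2$. By non-degeneracy, $\omega_1$ does not vanish on the annihilator. So (4.3) and (4.4) give
$$\chi(\varphi)=\varepsilon(k)\lambda^2,\qquad \det\varphi=\lambda^m\det k .$$
Thus (a) means $\varepsilon(lk)=1$, and in that case (b) means $\det(\pm lk)=1$. As $\varphi$ varies, the elements $lk$ induce all isomorphisms $\mathcal N\to l\mathcal Nl^{-1}$. Now apply Proposition 5.1. ∎

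## 6. Some examples

By a *Frobenius algebra* we mean a finite-dimensional commutative associative unital $\mathbb F$-algebra $A$ with a linear form $\omega$ such that $b(a,c):=\omega(ac)$ is non-degenerate. In the real case its *type* is that of $b$.

Take $V=A$ and let $A$ act by multiplication. These operators are selfadjoint, and their commutant in $\mathrm{End}(E)$ is their complex span. Hence
$$\{ia:a\in A,\ \mathrm{tr}\,a=0\}\subset\mathfrak g^{-\tau} \tag{6.1}$$
is its own centralizer in $\mathfrak g$. If $A=\mathbb F1\oplus\mathcal N$ with $\mathcal N$ nilpotent, then (6.1) is a qualifying MANSA $\mathfrak n=i\mathcal N$, and it is even maximal among all abelian subalgebras of $\mathfrak g$.

**6.2 Conjugate under $G$ but not under $G^\tau$.** Let $l\in\mathrm O(V,b)$ be a reflection. Then $\mathfrak n$ and $l\mathfrak nl^{-1}$ are conjugate under $G$ by 3.1. In the following two cases Corollary 5.2 shows that they are not conjugate under $G^\tau$.

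1. Let $A=\mathbb F[X]/(X^{2d})$, and let $\omega$ be the coefficient of $X^{2d-1}$. Then $G=\mathrm{SU}(d,d)$ or $G=\mathrm{SL}(2d,\mathbb C)$. An automorphism with $\varphi(X)\equiv\alpha X \bmod \mathcal N^2$ has $\chi(\varphi)=\alpha^{2d-1}$ and $\det\varphi=\alpha^{d(2d-1)}=\chi(\varphi)^d$. So (b) fails.

2. Let $A=\mathbb R[X,Y]/(XY,\,X^8-Y^4)$, with basis $1,X,\dots,X^8,Y,Y^2,Y^3$, and let $\omega$ be the coefficient of $X^8$. The type is $(7,5)$. Every automorphism satisfies $\varphi(Y)^5=0$, so modulo $\mathcal N^2$ we have $\varphi(Y)\equiv\beta Y$ and $\varphi(X)\equiv\alpha X+\gamma Y$. Computing on the quotients $\mathcal N^j/\mathcal N^{j+1}$ gives $\det\varphi=\alpha^{36}\beta^6>0$. Again (b) fails.

**6.3 Isomorphic algebras without conjugacy under $G$.** Let $A=\mathbb R[X,Y]/(XY,\,X^4+Y^2)$, with basis $1,X,\dots,X^4,Y$, and let $\omega$ be the coefficient of $X^4$. The type is $(3,3)$. If $x\in\mathfrak n$ has $X$-coefficient $i\alpha$, then $x^4=\alpha^4X^4$. For $z\in E$ with constant term $z_0$ it follows that
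$$h(x^4z,z)=\alpha^4|z_0|^2 .$$
So $h(x^4z,z)$ is non-negative on $\mathfrak n\times E$, and not identically zero.

Choose $l\in H$ with $\varepsilon(l)=-1$. On $l\mathfrak nl^{-1}\times E$ the same expression takes negative values. Hence $\mathfrak n$ and $l\mathfrak nl^{-1}$ are not conjugate under $\mathrm{SU}(3,3)$, although their algebras are isomorphic.

## 7. Appendix – Arbitrary qualifying MASAs

Let $\mathfrak g=\mathfrak{su}(p,q)$. By a *qualifying MASA* we mean a maximal abelian subalgebra $\mathfrak v$ of $\mathfrak g$ contained in $\mathfrak g^{-\tau}$. In [5] and Section 3 of [6], the classification of local tube realizations of $S_{p,q}$ is translated into that of qualifying MASAs up to $\Gamma$. We do not reprove this translation. The further reduction to nilpotent algebras is made in [6] by means of Cartan subalgebras and centralizers of tori. It also follows from the argument of Section 4.

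Call two real Frobenius algebras *equivalent* if (4.3) holds for some algebra isomorphism $\varphi$, some unit $s$ and some $\varepsilon=\pm1$.

**7.1 Proposition.** *The construction (6.1) gives a bijection from the equivalence classes of real Frobenius algebras of type $(p,q)$ to the $\Gamma$-conjugacy classes of qualifying MASAs in $\mathfrak{su}(p,q)$.*

*Proof.* Let $\mathfrak v$ be a qualifying MASA and put $A:=\mathbb R1\oplus i\mathfrak v\subset\mathrm{End}(V)$. If $x\in\mathrm{End}(V)$ commutes with $A$, so does $x'$. Maximality gives first $x-x'\in\mathfrak v\cap\mathfrak g^\tau=0$ and then $x\in A$. So $A$ is its own commutant, and in particular an algebra.

Like every finite-dimensional commutative unital real algebra, $A$ is a product of local algebras $A_\nu=\mathbb F_\nu\oplus\mathcal N_\nu$, with $\mathbb F_\nu\cong\mathbb R$ or $\mathbb C$ and $\mathcal N_\nu$ nilpotent. Its idempotents are selfadjoint, so $V$ is the orthogonal sum of the spaces $V_\nu:=A_\nu V$. On $V_\nu$ the form $b$ is the real part of a non-degenerate symmetric $\mathbb F_\nu$-bilinear form $b_\nu$ for which $A_\nu$ is selfadjoint. Indeed, if $\mathbb F_\nu$ has an imaginary unit $J$, take $b_\nu(v,w):=b(v,w)-ib(Jv,w)$.

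An element of $\mathfrak{so}(V_\nu,b_\nu)$ commuting with $\mathcal N_\nu$, extended by zero to $V$, is $b$-skew and commutes with $A$. Hence it vanishes. If $\mathcal N_\nu=0$, this forces $\dim_{\mathbb F_\nu}V_\nu=1$. If $\mathcal N_\nu\neq0$, it replaces the use of (M) in the proof of Lemma 4.1. In both cases $V_\nu=A_\nu e_\nu$ for some $e_\nu$. With $e:=\sum e_\nu$ the map $a\mapsto ae$ is a bijection $A\to V$. It identifies $\mathfrak v$ with (6.1) for $\omega(a):=b(ae,e)$.

Now let $\mathfrak v_1,\mathfrak v_2$ be qualifying MASAs, with such data $(A_j,e_j,\omega_j)$ for $j=1,2$. If the Frobenius algebras are equivalent, (4.4) defines $k\in H$ with $k\mathfrak v_1k^{-1}=\mathfrak v_2$.

Conversely, let $g\mathfrak v_1g^{-1}=\mathfrak v_2$ with $\bar g'g=\varepsilon=\pm1$, and put $\varphi(a):=gag^{-1}$. Then $g^{-1}e_2=te_1$ for a unit $t$ of $A_1\otimes\mathbb C$. Every such unit is an exponential, say $t=\exp(x+iy)$ with $x,y\in A_1$. Hence
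$$\omega_2(\varphi(a))=\varepsilon\,h(ate_1,te_1)=\varepsilon\,\omega_1(t\bar t\,a),$$
which is (4.3) with $s=\exp x$. ∎
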